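\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Acc}{\mathrm{Acc}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\ER}{\exists\mathbb{R}}

\begin{document}

\title[Fair Simulation for Probabilistic Parity Tree Automata]{Fair Simulation for Probabilistic Parity Tree Automata: Soundness, Completeness and Decidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

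\begin{abstract}
Urabe and Hasuo introduced fair simulation for probabilistic B\"uchi automata. They proved that it witnesses language inclusion when the automata generate words and the simulating automaton is finite. We define a notion of fair simulation, again by local inequalities, that is sound for probabilistic \emph{tree} automata with \emph{parity} conditions and \emph{countable} state spaces on both sides. It is also complete among forward simulations: a forward simulation matrix is fair if and only if it witnesses language inclusion state by state. For finite automata, existence of a fair simulation is P-complete on words and $\ER$-complete on trees. We also answer two open questions about the original notion. It is unsound for trees, already with two states on each side, and for finite word automata its existence is decidable in polynomial time.
\end{abstract}

\maketitle

\section{Introduction}

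A \emph{simulation} reduces language inclusion, a statement about all executions of two systems, to conditions on single transitions~\cite{LV95}. Under a B\"uchi or parity condition it is not enough to match transitions: the match must also turn accepting runs into accepting runs. For nondeterministic automata this requirement leads to \emph{fair simulation}~\cite{HKR02} and to algorithms based on parity games~\cite{EWS05}.

The language $L(\X)$ of a generative probabilistic automaton is a subprobability measure. For such automata Urabe and Hasuo~\cite{UH17a} defined a fair simulation to be a matrix equipped with approximation sequences. We call it a \emph{UH-simulation}. Their soundness theorem~\cite[Theorem~4.13]{UH17a} says that a UH-simulation from $\X$ to $\Y$ implies $L(\X)\le L(\Y)$, under three restrictions: the automata generate words, the acceptance condition is B\"uchi, and $\Y$ is finite. Their categorical variant, simulation \emph{with dividing}, allows infinite state spaces. It needs a fixed splitting of the transitions of $\Y$, and it is also limited to the B\"uchi condition.

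They left open whether the restriction to words is necessary, how to treat parity conditions, and whether existence of a UH-simulation between finite automata is decidable~\cite[Sections~6.4 and~7.1]{UH17a}. We know of no earlier answers to these questions.

\subsection{Contributions}
\begin{enumerate}
\item We define fair simulation for probabilistic parity tree automata with countable state spaces, and prove it sound with no further hypothesis (Theorem~\ref{thm:main}). The same theorem shows that the definition cannot be relaxed. A forward simulation $A$ is fair exactly when $\sum_x A_{y,x}L_x\le L_y$ for every state $y$, where $L_x$ and $L_y$ are the languages of individual states.

\item When $\Y$ is finite, fairness depends only on which acceptance probabilities are $0$ and which are $1$ (Theorem~\ref{thm:finite}). From this we determine exactly which UH-simulations into a finite tree automaton are fair (Theorem~\ref{thm:UH}). On words all of them are, which recovers the theorem of Urabe and Hasuo. On trees, UH-simulation is unsound (Example~\ref{ex:tree}). Our notion is strictly more general even for finite word automata (Example~\ref{ex:strict}).

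\item For finite automata, existence of a fair simulation is P-complete on words and $\ER$-complete on trees (Theorem~\ref{thm:complexity}). Existence of a UH-simulation between finite word automata is P-complete (Theorem~\ref{thm:UHptime}).
\end{enumerate}
Completeness here is relative to forward simulations. Language inclusion itself is undecidable for finite automata, so no decidable notion characterizes it (Remark~\ref{rem:undec}).

\subsection{Theoretical Backgrounds}
Forward simulation matrices come from the Kleisli theory of simulation~\cite{Has06,UH17b,UH18}. From such a matrix we build a joint process of the two automata. This is a tree version of the coupling of intertwined Markov chains by Diaconis and Fill~\cite{DF90}, and our reweighting of it is a Doob transform. Our approximation sequences are progress measures in the tradition of~\cite{KK91,HSC16}.

Complete certificates for $\omega$-regular properties of a single Markov chain appear in~\cite{KU25,AGIR26}. The latter uses a zero--one law in the same way as our Lemma~\ref{lem:levy}. Part~(3) of that lemma is a relative of the classical uniqueness theorems for extinction probabilities~\cite{Har63,Moy62}. Parity conditions on finite branching processes were analyzed by Chen, Dr\"ager and Kiefer~\cite{CDK12}, whose algorithm we use.

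\subsection{Organization of the Paper}
Section~\ref{sec:prelim} treats approximation sequences for branching systems. Section~\ref{sec:fair} defines fair simulation and states the main theorem, and Section~\ref{sec:UH} compares it with UH-simulation. The theorems of these two sections are proved in Section~\ref{sec:proofs}. Section~\ref{sec:complexity} is about decidability.

\section{Preliminaries: Branching Systems}\label{sec:prelim}

\subsection{Runs of Branching Systems}
Fix a countable ranked alphabet $\Sigma$ and a further nullary symbol $\bot$, which stands for divergence. A \emph{branching system} $(Z,c)$ consists of a countable set $Z$ and numbers $c_z(\sigma,\vec z)\ge0$, for $z\in Z$, $\sigma\in\Sigma$ and $\vec z\in Z^{|\sigma|}$. For each $z$ their sum is at most $1$, and the missing mass is denoted by $c_z(\bot)$.

A \emph{run} is a possibly infinite ordered tree. Each node $v$ carries a state $z_v$ and a symbol from $\Sigma\cup\{\bot\}$, whose arity is the number of children of $v$. We write $\PP_z$ for the law of the run with root state $z$ in which each node $v$ independently draws its symbol and the states of its children from $c_{z_v}$. For $f\colon Z\to[0,1]$ we put
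\[
g(f)(z)=\sum_{\sigma\in\Sigma,\ \vec z}c_z(\sigma,\vec z)\prod_k f(z_k),
\qquad G(f)(z)=g(f)(z)+c_z(\bot).
\]
Both operators are monotone and preserve pointwise limits, and $G(1)=1$.

A \emph{prefix} $\xi$ of depth $n$ specifies the states at depths $\le n$ and the symbols at depths $<n$. We identify it with the set of runs extending it. Its \emph{frontier} $\fr(\xi)$ is the set of its nodes of depth $n$, and its \emph{weight} $\wt(\xi)$ is the product of its transition probabilities. The prefixes of each depth form a countable partition of the runs. These partitions refine one another and generate the Borel sets. By the monotone class theorem, finite measures $\mu,\nu$ therefore satisfy
\begin{equation}\label{eq:compare}
\mu(\xi)\le\nu(\xi)\text{ for all prefixes }\xi\quad\Longrightarrow\quad\mu\le\nu .
\end{equation}
The events below that quantify over branches are analytic or coanalytic, hence universally measurable~\cite[Theorem~21.10]{Kec95}. We always work with completed measures.

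\subsection{Approximation Sequences}
An \emph{obstruction} is a triple $(R,I,J)$ with $I,J\subseteq R\subseteq Z$. An infinite branch starting at the root is \emph{bad} if all its states lie in $R$ and it visits both $I$ and $J$ infinitely often. Let
\[
e(z)=\PP_z(\text{there is no bad branch}).
\]
The following sequences bound $e$ by local inequalities.

\begin{defi}[approximation sequences]
Put $M_\alpha=I$ for even ordinals $\alpha$, including limits, and $M_\alpha=J$ for odd ones.
\begin{enumerate}
\item A \emph{lower approximation sequence} is a family $(\varphi^\alpha)_{\alpha<\lambda}$ of functions $Z\to[0,1]$, where $\lambda$ is a countable ordinal, such that
\[
\varphi^\alpha\le G(\varphi^{<\alpha})\ \text{ on }M_\alpha,
\qquad
\varphi^\alpha\le G(\varphi^{\alpha})\ \text{ on }R\setminus M_\alpha .
\]
Here $\varphi^{<\alpha}=\sup_{\beta<\alpha}\varphi^\beta$ and $\varphi^{<0}=0$. The \emph{value} of the sequence is $\varphi^{<\lambda}$.
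\item Let $I=J$. An \emph{upper approximation sequence} is a family $(s^n)_{n<\omega}$ of functions $Z\to[0,1]$ such that, with $s=\inf_n s^n$,
\[
s^0=1,\qquad s^{n+1}\ge G(s)\text{ on }I,\qquad s^{n+1}\ge G(s^n)\text{ on }R\setminus I,\qquad s^{n+1}=1\text{ off }R .
\]
Its \emph{value} is $s$.
\end{enumerate}
\end{defi}

\begin{lem}[correctness of approximation sequences]\label{lem:approx}\leavevmode
\begin{enumerate}
\item Every lower approximation sequence has value at most $e$, and some has value $e$. If all symbols of $\Sigma$ are unary, length $\omega$ suffices.
\item If $I=J$, every upper approximation sequence has value at least $e$, and some has value $e$.
\end{enumerate}
\end{lem}

\begin{proof}
For $M\in\{I,J\}$ and $f\colon Z\to[0,1]$, define $h^0=1$ and
\begin{equation}\label{eq:h}
h^{n+1}=G(f)\text{ on }M,\qquad h^{n+1}=G(h^n)\text{ on }R\setminus M,\qquad h^{n+1}=1\text{ off }R .
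\end{equation}
This sequence decreases. Its limit $H_M(f)$ is monotone in $f$, equals $G(f)$ on $M$, and equals $G(H_M(f))$ on $R\setminus M$. If $h\colon Z\to[0,1]$ satisfies $h\le G(f)$ on $M$ and $h\le G(h)$ on $R\setminus M$, then $h\le h^n$ for all $n$, so $h\le H_M(f)$.

Call a node \emph{$M$-first} if its state lies in $M$ and the states of its proper ancestors lie in $R\setminus M$. For a set $N$ of runs, let $H_M(N)$ consist of the runs in which the subtrees at the children of all $M$-first nodes belong to $N$. Suppose $f(z)=\PP_z(N)$ for all $z$. By independence, $h^n(z)$ is the probability that this requirement holds for the $M$-first nodes of depth $<n$. Hence
\begin{equation}\label{eq:H}
\PP_z(H_M(N))=H_M(f)(z).
\end{equation}
Every bad branch passes through an $M$-first node, so the set of runs without a bad branch is fixed by $H_M$. Thus $H_M(e)=e$.

(1) If $\varphi^{<\alpha}\le e$, then $\varphi^\alpha\le H_{M_\alpha}(\varphi^{<\alpha})\le H_{M_\alpha}(e)=e$. The first claim follows by induction.

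For the second, define Borel sets $N^\alpha=H_{M_\alpha}(N^{<\alpha})$ for countable $\alpha$, where $N^{<\alpha}=\bigcup_{\beta<\alpha}N^\beta$. If a run in $N^\beta$ has its root state in $R$, its immediate subtrees lie in $N^\beta\cup N^{<\beta}$. So, starting from a run in $N^{<\alpha}$ and descending through $R$, we only meet subtrees in $N^{<\alpha}$. This gives $N^{<\alpha}\subseteq N^\alpha$.

Put $\varphi^\alpha(z)=\PP_z(N^\alpha)$. As the sets increase, $\varphi^{<\alpha}(z)=\PP_z(N^{<\alpha})$. By~\eqref{eq:H} we get $\varphi^\alpha=H_{M_\alpha}(\varphi^{<\alpha})$, so the $\varphi^\alpha$ satisfy the required inequalities.

A monotone $\omega_1$-sequence of reals is eventually constant, and $Z$ is countable. Hence $\varphi^{\lambda+1}=\varphi^{<\lambda}$ for some countable even $\lambda$. Almost surely, then, no subtree of the run lies in $N^{\lambda+1}\setminus N^{<\lambda}$. Consider such a run, and suppose it is outside $N^{<\lambda}$. It is outside $N^\lambda=H_I(N^{<\lambda})$, so a path within $R$ leads through a node in $I$ to a subtree outside $N^{<\lambda}$. That subtree is outside $N^{\lambda+1}=H_J(N^\lambda)$, so a further path within $R$ leads through a node in $J$ to a subtree outside $N^{<\lambda}$. Repeating these two steps yields a bad branch. Therefore $e\le\varphi^{<\lambda}$.

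If all symbols are unary, a run has only one branch. If the run is outside $N^{<\omega}$, this branch alternates between $I$ and $J$ arbitrarily many times within $R$, so it is bad. Thus $e\le\varphi^{<\omega}$.

(2) Let $\varphi^\alpha$ be as just constructed, and suppose $\varphi^{<\alpha}\le s$. The sequence~\eqref{eq:h} for $f=\varphi^{<\alpha}$ satisfies $h^n\le s^n$ for all $n$, so $\varphi^\alpha\le s$. By induction, $e\le s$. The sequence~\eqref{eq:h} for $f=e$ is an upper approximation sequence with value $H_I(e)=e$.
\end{proof}

\section{Fair Simulation for Probabilistic Parity Tree Automata}\label{sec:fair}

\subsection{Accepted Languages of Probabilistic Parity Tree Automata}

\begin{defi}[PPTA]
A \emph{probabilistic parity tree automaton} (PPTA) $\X=(X,c,\iota_\X,\Omega_\X)$ consists of a branching system $(X,c)$, an initial subprobability vector $\iota_\X$, and a bounded priority function $\Omega_\X\colon X\to\{1,2,\dots\}$. It is a \emph{word automaton} if all symbols of $\Sigma$ are unary. It is a \emph{B\"uchi automaton} if all priorities are $1$ or $2$, and then we write $X_k=\Omega_\X^{-1}(k)$.
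\end{defi}

A run is \emph{accepting} if it contains no $\bot$ and, on every infinite branch, the largest priority occurring infinitely often is even. Otherwise it is \emph{rejecting}. Let $\Acc$ be the set of accepting runs. Erasing the states of an accepting run leaves a $\Sigma$-tree, its \emph{output}. For a Borel set $E$ of $\Sigma$-trees, define
\[
L_x(E)=\PP_x(\Acc\cap\{\text{output}\in E\}),\qquad
L(\X)=\sum_x\iota_\X(x)L_x,\qquad p_\X(x)=\PP_x(\Acc).
\]
For B\"uchi word automata this is the language of~\cite{UH17a}. A run is accepting exactly when its root symbol is not $\bot$ and its immediate subtrees are accepting. Hence $p_\X=g_\X(p_\X)$, and for every $\bot$-free prefix $\xi$ with root state $x$,
\begin{equation}\label{eq:prefix}
\PP_x(\Acc\cap\xi)=\wt(\xi)\prod_{v\in\fr(\xi)}p_\X(x_v).
\end{equation}

For each odd priority $j$ of $\X$, consider the obstruction
\[
O_j=\bigl(\{\Omega_\X\le j\},\{\Omega_\X=j\},\{\Omega_\X=j\}\bigr).
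\]
Let $r_j(x)$ be the probability that a run from $x$ has no branch bad for $O_j$, and put $r_\X=\min_j r_j$. An empty minimum is $1$. Clearly $p_\X\le r_\X$.

\subsection{Fair Simulation for PPTAs}
Fix PPTAs $\X=(X,c,\iota_\X,\Omega_\X)$ and $\Y=(Y,d,\iota_\Y,\Omega_\Y)$. For a matrix $A\in[0,1]^{Y\times X}$ write
\[
B_A(y,\sigma,\vec x)=\sum_{\vec y}d_y(\sigma,\vec y)\prod_kA_{y_k,x_k}.
\]

\begin{defi}[forward simulation, \cite{Has06,UH18}]
A matrix $A$ is a \emph{forward simulation} from $\X$ to $\Y$ if its row sums are at most $1$, $\iota_\X\le\iota_\Y A$, and for all $y\in Y$, $\sigma\in\Sigma$ and $\vec x\in X^{|\sigma|}$,
\begin{equation}\label{eq:fwd}
\sum_xA_{y,x}\,c_x(\sigma,\vec x)\le B_A(y,\sigma,\vec x).
\end{equation}
\end{defi}

A forward simulation determines a randomized strategy by which $\Y$ answers the moves of $\X$.

\begin{defi}[coupling]
The \emph{coupling} of a forward simulation $A$ is the branching system $(S,K)$, where $S=\{(y,x)\mid A_{y,x}>0\}$ and
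\[
K_{(y,x)}\bigl(\sigma,(y_k,x_k)_k\bigr)
=c_x(\sigma,\vec x)\cdot\frac{d_y(\sigma,\vec y)\prod_kA_{y_k,x_k}}{B_A(y,\sigma,\vec x)} .
\]
The right side is read as $0$ if $c_x(\sigma,\vec x)=0$. Otherwise the denominator is positive by~\eqref{eq:fwd}.
\end{defi}

A run of the coupling projects to an \emph{$\X$-part} and a \emph{$\Y$-part}. Summing over $\vec y$ shows that the $\X$-part of a run from $(y,x)$ has law $\PP_x$.

A tree may be rejected by $\X$ because of one branch and by $\Y$ because of another. To allow for this, we let a simulation discount runs that $\X$ provably rejects.

\begin{defi}[ceiling]
A function $q\colon X\to[0,1]$ with $g_\X(q)\le q$ is a \emph{ceiling} of $\X$ if there are upper approximation sequences for the obstructions $O_j$ of $\X$, with values $s_j$, and functions $q^n\colon X\to[0,1]$ such that
\[
q^0=\min_j s_j,\qquad q^{n+1}\ge g_\X(q^n),\qquad q\ge\inf_nq^n .
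\]
For a ceiling $q$, the \emph{weighted coupling} $(S_q,K^q)$ has states $S_q=\{(y,x)\in S\mid q(x)>0\}$ and transitions
\[
K^q_{(y,x)}\bigl(\sigma,(y_k,x_k)_k\bigr)=K_{(y,x)}\bigl(\sigma,(y_k,x_k)_k\bigr)\cdot\frac{\prod_kq(x_k)}{q(x)} .
\]
\end{defi}

These numbers sum to $g_\X(q)(x)/q(x)\le1$. The constant $1$ is always a ceiling, and $K^1=K$.

\begin{defi}[fair simulation for PPTAs]\label{def:fair}
A forward simulation $A$ is a \emph{fair simulation} if there is a ceiling $q$ of $\X$ with the following property. For every even priority $i$ of $\X$ and every odd priority $j$ of $\Y$, the obstruction $O_{ij}=(R,I,J)$ given by
\begin{gather*}
R=\{(y,x)\in S_q\mid\Omega_\X(x)\le i,\ \Omega_\Y(y)\le j\},\\
I=\{(y,x)\in R\mid\Omega_\X(x)=i\},\qquad J=\{(y,x)\in R\mid\Omega_\Y(y)=j\}
\end{gather*}
has a lower approximation sequence in $(S_q,K^q)$ whose value is constantly $1$.
\end{defi}

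The definition mentions neither runs nor acceptance probabilities. For example, the identity matrix is a fair simulation from $\X$ to itself with $q=1$. For each $i,j$ one of $I,J$ is empty, so a sequence of length at most two suffices.

\begin{thm}[soundness and completeness]\label{thm:main}
Let $\X$ and $\Y$ be PPTAs, and let $A$ be a forward simulation from $\X$ to $\Y$. The following are equivalent.
\begin{enumerate}
\item[(a)] $A$ is a fair simulation.
\item[(b)] From every state of the coupling, almost surely, the $\Y$-part is accepting if the $\X$-part is accepting.
\item[(c)] $Ap_\X\le p_\Y$.
\item[(d)] $\sum_xA_{y,x}L_x\le L_y$ for every $y\in Y$.
\end{enumerate}
In particular, existence of a fair simulation implies $L(\X)\le L(\Y)$. For word automata, one can always use the ceiling $1$ and sequences of length $\omega$ in \textup{(a)}.
\end{thm}

Condition~(b) says that the strategy $K$ wins the fair simulation game almost surely. By~(d), every requirement on forward simulations that guarantees statewise inclusion implies ours. Simulation with dividing between word automata is one such requirement~\cite[Lemma~6.14]{UH17a}.

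\begin{thm}[finite simulating side]\label{thm:finite}
Let $\Y$ be finite. A forward simulation $A$ is fair if and only if, for every $y\in Y$:
\begin{enumerate}
\item[(F0)] if $p_\Y(y)=0$, then $A_{y,x}=0$ for all $x$ with $p_\X(x)>0$;
\item[(F1)] if $p_\Y(y)<1$, then $\sum_{x:\,p_\X(x)=1}A_{y,x}<1$.
\end{enumerate}
For word automata, \textup{(F0)} alone suffices. Both statements remain true with $r_\Y$ in place of $p_\Y$.
\end{thm}

The proofs are in Section~\ref{sec:proofs}.

\begin{exa}[ceilings are needed for trees]
Let $\Sigma$ consist of one ternary symbol. Let $\X$ have states $x_1,x_2$ of priorities $1,2$, with uniform initial and transition distributions. The two states have the same acceptance probability $t$, and $t=t^3$. The $x_1$-nodes form a supercritical branching process, so $t\ne1$ and $p_\X=0$. Let $\Y$ have one initial state, of priority $1$, which never diverges.

The matrix $A=(\frac12,\frac12)$ is a forward simulation, and it is fair by~(c). Yet almost every run of the unweighted coupling has a branch that is bad for $O_{21}$. So the ceiling $1$ does not work.
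\end{exa}

\section{Comparison with Fair Simulation without Dividing}\label{sec:UH}

In this section both automata are B\"uchi. The next definition is~\cite[Definition~6.18]{UH17a} written for matrices. For words and $\overline\alpha\le\omega$ it is~\cite[Definition~4.12]{UH17a}.

\begin{defi}[UH-simulation]
A forward simulation $A$ is a \emph{UH-simulation} if there is an increasing sequence $(A^\alpha)_{\alpha\le\overline\alpha}$ of nonnegative matrices with $A^{\overline\alpha}=A$ such that:
\begin{enumerate}
\item every $A^\alpha$ agrees with $A$ on the rows in $Y_2$;
\item on $Y_1\times X_2$ we have $A^0=0$, and $A^\alpha=\sup_{\beta<\alpha}A^\beta$ for limit $\alpha$;
\item for $y\in Y_1$ and all $\sigma,\vec x$,
\begin{align}
\sum_{x\in X_1}A^\alpha_{y,x}\,c_x(\sigma,\vec x)&\le B_{A^\alpha}(y,\sigma,\vec x)&&(\alpha\le\overline\alpha),\label{eq:UH1}\\
\sum_{x\in X_2}A^{\alpha+1}_{y,x}\,c_x(\sigma,\vec x)&\le B_{A^\alpha}(y,\sigma,\vec x)&&(\alpha<\overline\alpha).\label{eq:UH2}
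\end{align}
\end{enumerate}
\end{defi}

Here $r_\Y(y)$ is the probability that a run from $y$ has no infinite branch lying entirely in $Y_1$.

\begin{thm}[when a UH-simulation is fair]\label{thm:UH}
Let $\Y$ be finite and let $A$ be a UH-simulation. Then $A$ is fair if and only if $\sum_{x:\,p_\X(x)=1}A_{y,x}<1$ for every $y$ with $r_\Y(y)<1$. For word automata, $A$ is always fair.
\end{thm}

Thus UH-simulation into a finite tree automaton is sound if, for instance, the rows in $Y_1$ have sum less than $1$. Some such condition is needed, because \eqref{eq:UH1} and~\eqref{eq:UH2} can both use the same probability mass of $\Y$.

\begin{exa}[UH-simulation is unsound for trees]\label{ex:tree}
Let $\Sigma=\{a\}$ with $a$ binary. Let $X=\{x_1,x_2\}$ and $Y=\{y_1,y_2\}$, where the index is the priority. The initial vector of $\X$ is uniform, and all its transitions have probability $\frac14$. The automaton $\Y$ starts in $y_1$ and has
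\[
d_{y_1}(a,y_1,y_1)=\tfrac34,\qquad d_{y_1}(a,y_2,y_2)=\tfrac14,\qquad d_{y_2}(a,y_2,y_2)=1 .
\]
Let all entries of $A$ be $\frac12$. Both sides of~\eqref{eq:fwd} equal $\frac14$, so $A$ is a forward simulation. Let row $y_1$ of $A^n$ be $(t_n,t_n)$, where
\[
(t_0,t_1,t_2,t_3)=\bigl(0,\tfrac14,\tfrac7{16},\tfrac12\bigr).
\]
Conditions \eqref{eq:UH1} and~\eqref{eq:UH2} read $t_n\le3t_n^2+\frac14$ and $t_{n+1}\le3t_n^2+\frac14$. They hold, so $A$ is a UH-simulation.

There is only one $\Sigma$-tree. In $\X$, the nodes reached from a given node through $x_1$-nodes form a Galton--Watson process with offspring law $\mathrm{Bin}(2,\frac12)$. This process is critical and dies out almost surely, so $L(\X)$ has mass $1$. The mass of $L(\Y)$ is the least root of $t=\frac34t^2+\frac14$, namely $\frac13$. Language inclusion fails.
\end{exa}

Finiteness of $\Y$ cannot be dropped for UH-simulation either. This is asserted in~\cite[Example~6.27]{UH17a}, but the sequence given there violates the step condition: at $y_0$ and the successor $x'_1$ it requires $\frac58\le\frac14$. The next example establishes the assertion.

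\begin{exa}[UH-simulation is unsound for infinite word automata]
Let $\Sigma=\{a\}$ with $a$ unary. Let $\X$ have states $x_1,x_2$ of priorities $1,2$, with uniform initial and transition distributions. Let $\Y$ have states $y_0,y_1,\dots$ of priority $1$ and an absorbing state $y_*$ of priority $2$. It starts in $y_0$. From $y_k$ it moves to $y_*$ with probability $\varepsilon_k=(k+2)^{-2}$, and otherwise to $y_{k+1}$. Then $L(\X)$ has mass $1$, while $L(\Y)$ has mass $1-\prod_k(1-\varepsilon_k)=\frac12$.

Let all entries of $A$ be $\frac12$. This is a forward simulation. Let both entries in row $y_k$ of $A^n$ be $t_k^n$, where
\[
t^0_k=0,\qquad t^{n+1}_k=\min\bigl\{\tfrac12,\ 2(1-\varepsilon_k)t^n_{k+1}+\varepsilon_k\bigr\}.
\]
These numbers increase with $n$ and satisfy \eqref{eq:UH1} and~\eqref{eq:UH2}. Their limits $t_k$ satisfy the same recurrence, so $t_k\ge\varepsilon_k$. If $t_k<\frac12$, then $t_{k+1}\le\frac23t_k<\frac12$. The $t_k$ would then decay exponentially, contradicting $t_k\ge\varepsilon_k$. So every $t_k$ equals $\frac12$, and $A$ is a UH-simulation.
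\end{exa}

\begin{exa}[fair simulation is strictly more general]\label{ex:strict}
Let $\X$ have one initial state $x$ of priority $2$, which outputs the letters $a$ and $b$ with probability $\frac12$ each. Let $\Y$ have states $y_1,y_2$ of priorities $1,2$, and start in $y_1$. With probability $\frac12$ each, either state outputs $a$ and moves to $y_1$, or outputs $b$ and moves to $y_2$.

The matrix with both entries $1$ is a fair simulation. Take $q=1$, $\varphi^n(y_1,x)=1-2^{-n}$ and $\varphi^n(y_2,x)=1$. No UH-simulation exists. The initial vectors force $A_{y_1,x}=1$, whereas \eqref{eq:UH2} for the letter $a$ gives $A^{\alpha+1}_{y_1,x}\le A^\alpha_{y_1,x}$, so this entry stays $0$.
\end{exa}

\section{Soundness and Completeness Proofs}\label{sec:proofs}

\subsection{Acceptance Probabilities}
Consider a single PPTA $\X$, and write $p,r,g$ for $p_\X,r_\X,g_\X$. For $f\colon X\to[0,1]$ define a random variable $\Pi_n(f)$ as follows. It is $0$ if $\bot$ occurs at a depth $<n$. Otherwise it is the product of $f(x_v)$ over the nodes $v$ of depth $n$. Then $\EE_x\Pi_n(f)=g^n(f)(x)$.

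\begin{lem}\label{lem:levy}\leavevmode
\begin{enumerate}
\item From every state, $\Pi_n(r)\to0$ on almost every rejecting run.
\item Every ceiling $q$ satisfies $q\ge p$, and $p$ is a ceiling.
\item Let $u\colon X\to[0,1]$ satisfy $u\le g(u)$. Suppose that, from every state, $\Pi_n(u)\to0$ on almost every rejecting run. Then $u\le p$. This applies whenever $u\le r^\theta$ for some real $\theta>0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The claim is clear for runs containing $\bot$. Any other rejecting run lies in one of countably many events $E_{v,j}$, saying that $v$ is a node and the subtree at $v$ has a branch bad for $O_j$.

Let $\mathcal F_n$ be generated by the prefixes of depth $n$, with $n$ larger than the depth of $v$. Let $W$ be the set of descendants $w$ of $v$ of depth $n$ such that all nodes from $v$ to the parent of $w$ have priority $\le j$. Then
\[
1-\PP_x(E_{v,j}\mid\mathcal F_n)=\prod_{w\in W}r_j(x_w)\ge\Pi_n(r).
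\]
By L\'evy's zero--one law, $\PP_x(E_{v,j}\mid\mathcal F_n)\to1$ almost surely on $E_{v,j}$. This proves the claim.

(2) We have $p=g^n(p)\le g^n(r)$. Since $0\le\Pi_n(r)\le1$, part~(1) gives $\limsup_n g^n(r)\le p$. Hence $p=\inf_ng^n(r)$.

For a ceiling $q$, Lemma~\ref{lem:approx}(2) gives $q^0\ge r$. So $q^n\ge g^n(r)\ge p$ for all $n$, and $q\ge p$. Conversely, that lemma allows us to choose $s_j=r_j$. Then $q^n=g^n(r)$ shows that $p$ is a ceiling.

(3) We have $u(x)\le g^n(u)(x)=\EE_x\Pi_n(u)$, and the limit superior of the right side is at most $\PP_x(\Acc)$. If $u\le r^\theta$, then $\Pi_n(u)\le\Pi_n(r)^\theta$, and~(1) applies.
\end{proof}

\subsection{The Coupling}
Let $A$ be a forward simulation, and put $u=Ap_\X$. Then $0\le u\le1$. Multiplying~\eqref{eq:fwd} by $\prod_kp_\X(x_k)$ and summing over $\sigma$ and $\vec x$ gives
\begin{equation}\label{eq:sub}
u\le g_\Y(u).
\end{equation}
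Let $\Acc_\X$ be the event that the $\X$-part of a coupled run is accepting. For $y\in Y$, define a measure on runs of $\Y$ by
\[
Q_y(E)=\sum_{x:\,(y,x)\in S}A_{y,x}\,\PP^K_{(y,x)}\bigl(\Acc_\X\cap\{\Y\text{-part}\in E\}\bigr).
\]
It has total mass $u(y)$, and it is concentrated on $\bot$-free runs with root state $y$.

\begin{lem}\label{lem:Q}
For every $\bot$-free prefix $\xi$ of a run of $\Y$ with root state $y$,
\[
Q_y(\xi)\le\wt(\xi)\prod_{v\in\fr(\xi)}u(y_v).
\]
\end{lem}

\begin{proof}
We use induction on the depth. At depth $0$ both sides equal $u(y)$. Otherwise let $\xi$ have root symbol $\sigma$ and immediate subprefixes $\xi_k$ with root states $y_k$. By~\eqref{eq:fwd} and the definition of $K$, for every $\vec x$ with all $(y_k,x_k)\in S$,
\[
\sum_{x:\,(y,x)\in S}A_{y,x}K_{(y,x)}\bigl(\sigma,(y_k,x_k)_k\bigr)\le d_y(\sigma,\vec y)\prod_kA_{y_k,x_k}.
\]
Multiply by $\prod_k\PP^K_{(y_k,x_k)}(\Acc_\X\cap\{\Y\text{-part}\in\xi_k\})$ and sum over $\vec x$. This gives
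\[
Q_y(\xi)\le d_y(\sigma,\vec y)\prod_kQ_{y_k}(\xi_k),
\]
and the induction hypothesis finishes the proof.
\end{proof}

\begin{lem}\label{lem:weighted}
If $q$ is a ceiling and $z=(y,x)\in S_q$, then $\PP^K_z(\Acc_\X\cap{}\cdot{})\le q(x)\,\PP^{K^q}_z$. Equality holds for $q=p_\X$.
\end{lem}

\begin{proof}
By~\eqref{eq:compare} it suffices to consider a prefix $\xi$ with $\PP^K_z(\Acc_\X\cap\xi)>0$. Such a prefix is $\bot$-free, and
\[
\PP^K_z(\Acc_\X\cap\xi)=\wt_K(\xi)\prod_{v\in\fr(\xi)}p_\X(x_v).
\]
Working upwards from the frontier with $p_\X=g_\X(p_\X)$, we see that $p_\X(x_v)>0$ at every node of $\xi$. Since $q\ge p_\X$ by Lemma~\ref{lem:levy}(2), all states of $\xi$ lie in $S_q$. The factors $q(x_v)$ telescope, so
\[
q(x)\,\wt_{K^q}(\xi)=\wt_K(\xi)\prod_{v\in\fr(\xi)}q(x_v)\ge\PP^K_z(\Acc_\X\cap\xi).
\]
For $q=p_\X$ the two measures have the same total mass, so they are equal.
\end{proof}

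\begin{proof}[Proof (Theorem~\ref{thm:main})]
(c)$\Rightarrow$(b) and (d). Suppose $u\le p_\Y$. Lemma~\ref{lem:Q}, \eqref{eq:prefix} and~\eqref{eq:compare} give
\[
Q_y\le\PP_y(\Acc\cap{}\cdot{}).
\]
So $Q_y$ gives mass $0$ to the rejecting runs of $\Y$, which is~(b). The two parts of a coupled run have the same output. Hence $\sum_xA_{y,x}L_x(E)=Q_y(\text{output}\in E)\le L_y(E)$, which is~(d).

(d)$\Rightarrow$(c). Compare total masses.

(b)$\Rightarrow$(c). Since $u\le1$, Lemma~\ref{lem:Q} and~\eqref{eq:compare} give $Q_y\le\PP_y$. By~(b), $Q_y$ is concentrated on accepting runs. Hence $u(y)=Q_y(\Acc)\le p_\Y(y)$.

(a)$\Rightarrow$(b). By Lemma~\ref{lem:approx}(1), from each state of the weighted coupling there is almost surely no branch bad for any $O_{ij}$. There are countably many nodes, so almost surely no subtree has such a branch. By Lemma~\ref{lem:weighted}, the same holds almost surely on $\Acc_\X$ in the unweighted coupling started in $S_q$, and all states visited then lie in $S_q$.

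Suppose the $\X$-part of such a run is accepting and the $\Y$-part is rejecting. The run contains no $\bot$. So it has an infinite branch whose largest recurring $\Y$-priority $j$ is odd, while its largest recurring $\X$-priority $i$ is even. A suffix of this branch is bad for $O_{ij}$, a contradiction. Finally, if $(y,x)\in S\setminus S_q$, then $p_\X(x)=0$ and~(b) is trivial.

(b)$\Rightarrow$(a). Take the ceiling $q=p_\X$. By~(b) and the equality in Lemma~\ref{lem:weighted}, the $\Y$-part of a run of the weighted coupling is almost surely accepting. Such a run has no branch bad for $O_{ij}$. Thus $e=1$, and Lemma~\ref{lem:approx}(1) supplies the sequences.

For word automata, take $q=1$ instead. A bad branch is then the whole run, and it makes the $\X$-part accepting and the $\Y$-part rejecting. So $e=1$ again by~(b), and length $\omega$ suffices.

Finally, (d) gives
\[
L(\X)\le\sum_y\iota_\Y(y)\sum_xA_{y,x}L_x\le L(\Y).\qedhere
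\]
\end{proof}

\begin{rem}
The equivalence of (b), (c) and~(d) used only measurability of acceptance and the recursive description of accepting runs stated before~\eqref{eq:prefix}. It therefore also holds for Rabin, Streett and Muller conditions on branches.
\end{rem}

\subsection{The Finite-State Case}

\begin{proof}[Proof (Theorem~\ref{thm:finite})]
Let $h$ be $p_\Y$ or $r_\Y$, so that $p_\Y\le h\le r_\Y$. The row sums of $A$ are at most $1$, so the two conditions say
\[
h(y)=0\Rightarrow u(y)=0,\qquad h(y)<1\Rightarrow u(y)<1 .
\]
They are necessary by Theorem~\ref{thm:main}(c). If they hold, finiteness of $Y$ gives a small $\theta>0$ with $u\le h^\theta\le r_\Y^\theta$. Then $u\le p_\Y$ by~\eqref{eq:sub} and Lemma~\ref{lem:levy}(3), so $A$ is fair.

For word automata assume only the first condition. The variables $\Pi_n(r_\Y)$ take values in the finite set $\{0\}\cup r_\Y(Y)$. By Lemma~\ref{lem:levy}(1) they are eventually $0$ on almost every rejecting run. Since $u$ vanishes wherever $r_\Y$ does, $\Pi_n(u)$ is eventually $0$ as well. Lemma~\ref{lem:levy}(3) applies again.
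\end{proof}

\begin{proof}[Proof (Theorem~\ref{thm:UH})]
By Theorem~\ref{thm:finite} for $r_\Y$, it suffices to show that $A_{y,x}>0$ and $p_\X(x)>0$ imply $r_\Y(y)>0$. This is clear for $y\in Y_2$, so let $y\in Y_1$. Fix an accepting run of $\X$ from $x$ whose transitions all have positive probability. The \emph{rank} of a pair $(y',x')\in S$ with $y'\in Y_1$ is the least $\alpha$ with $A^\alpha_{y',x'}>0$.

We label this run from the root downwards with states of $\Y$, starting with $y$ and stopping at states in $Y_2$. Suppose a node carries $(y',x')$ of rank $\alpha$ and takes the transition $(\sigma,\vec x)$.
\begin{itemize}
\item If $x'\in X_1$, then \eqref{eq:UH1} gives $\vec y$ with $d_{y'}(\sigma,\vec y)>0$ and $A^\alpha_{y_k,x_k}>0$ for all $k$.
\item If $x'\in X_2$, then $\alpha$ is a successor $\beta+1$. Now \eqref{eq:UH2} gives such a $\vec y$ with $A^\beta_{y_k,x_k}>0$ for all $k$.
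\end{itemize}
Label the children by $\vec y$. Ranks never increase along a branch, and they decrease after each visit to $X_2$. Every infinite branch of the run visits $X_2$ infinitely often, so the labeled tree has no infinite branch. By K\"onig's lemma it is finite. With positive probability a run of $\Y$ from $y$ extends this finite tree, and then it has no infinite branch lying entirely in $Y_1$.
\end{proof}

\section{Decidability and Complexity}\label{sec:complexity}

In this section automata are finite. They are given by listing their transitions of positive probability, and all numbers are rational and written in binary. The class $\ER$ consists of the problems reducible in polynomial time to the existential theory of the reals.

\subsection{Deciding Fair Simulation}

\begin{thm}\label{thm:complexity}
Whether a given rational matrix is a fair simulation between PPTAs is decidable in polynomial time. Existence of a fair simulation is P-complete for word automata and $\ER$-complete for tree automata. Both lower bounds hold when all priorities are $2$ and all arities are at most $2$.
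\end{thm}

\begin{proof}
\emph{Upper bounds.} Consider a finite branching process with priorities, without leaves or divergence. Whether the probability that all its branches satisfy the parity condition is $0$, and whether it is $1$, are decidable in polynomial time~\cite[Sections~2--3]{CDK12}. We apply this after attaching an absorbing state of even priority below each nullary symbol of $\Sigma$, and one of odd priority below $\bot$.

Conditions (F0) and (F1) thereby become explicit linear constraints on $A$. Inequality~\eqref{eq:fwd} needs checking only for pairs $(\sigma,\vec x)$ that occur in a listed transition. By Theorem~\ref{thm:finite}, the fair simulations are thus the solutions of a system of polynomial inequalities of polynomial size. For words, \eqref{eq:fwd} is linear and (F1) can be omitted, so the system is a linear program.

\emph{Lower bounds.} Consider the problem whether finitely many rational polynomial inequalities $f_l(t)\ge0$ of degree at most $k$ have a common solution in the simplex $\{t\in\mathbb R^n_{\ge0}\mid\sum_it_i=1\}$.

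For $k=1$ it is P-hard, because circuit evaluation can be expressed by linear inequalities over $[0,1]^m$~\cite{DLR79}. For $k=2$ it is $\ER$-hard, because solvability in $[\frac12,2]^m$ of equations of the forms $a=1$, $a+b=c$ and $ab=1$ is $\ER$-complete~\cite{AAM22}. In both cases we scale the box into the simplex and add a slack variable.

Homogenize $f_l$ to degree $k$ using $\sum_it_i=1$, and add $b_l(\sum_it_i)^k$ for a large integer $b_l>0$. The inequalities become
\[
F_l(t)=\sum_{i_1,\dots,i_k}F_{l,i_1\dots i_k}\,t_{i_1}\cdots t_{i_k}\ \ge\ b_l
\]
with nonnegative coefficients. As each $F_l$ is monotone, a solution exists in the simplex if and only if one exists with $t\ge0$ and $\sum_it_i\le1$.

Take symbols $\sigma_l$ of arity $k$ and unary symbols $\tau,\tau'$. Let $X=\{x_0,x,x'\}$ and $Y=\{y_0,\dots,y_n\}$, with initial states $x_0,y_0$ and all priorities $2$. Every noninitial state loops on $\tau'$ with probability $1$. For $1\le i,i_1,\dots,i_k\le n$ put
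\begin{align*}
c_{x_0}(\sigma_l,x,\dots,x)&=\eta b_l,& c_{x_0}(\tau,x')&=\eta(n-1),\\
d_{y_0}(\sigma_l,y_{i_1},\dots,y_{i_k})&=\eta F_{l,i_1\dots i_k},& d_{y_0}(\tau,y_i)&=\eta,
\end{align*}
where $\eta>0$ is small enough to make these subprobability distributions. There is no odd priority, so every forward simulation is fair.

A forward simulation must have $A_{y_0,x_0}=1$. Put $t_i=A_{y_i,x}$. Inequality~\eqref{eq:fwd} at $y_0$ gives $F_l(t)\ge b_l$ and
\[
n-1\le\sum_{i\ge1}A_{y_i,x'}\le n-\sum_it_i,
\]
so $\sum_it_i\le1$. Conversely, a solution $t$ in the simplex gives the forward simulation with $A_{y_0,x_0}=1$, $A_{y_i,x}=t_i$, $A_{y_i,x'}=1-t_i$, and all other entries $0$. The construction can be carried out in logarithmic space.
\end{proof}

\begin{rem}\label{rem:undec}
It is undecidable whether a probabilistic finite automaton accepts some word $w$ with probability $P(w)$ above a given threshold $\kappa\in(0,1)$~\cite{BC03}. Suppose it has $m$ letters, and put $\eta=1/(m+1)$. Scaling its transitions by $\eta$ and adding an accepting sink gives a B\"uchi word automaton whose language is concentrated on the words $w\#^\omega$, with masses $\eta^{|w|+1}P(w)$. A two-state automaton gives these words the masses $\eta^{|w|+1}\kappa$. So language inclusion between finite B\"uchi word automata is undecidable.
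\end{rem}

\subsection{Deciding UH-Simulation}

\begin{thm}\label{thm:UHptime}
Existence of a UH-simulation between finite B\"uchi word automata is P-complete. Approximation sequences of length $\omega$ always suffice.
\end{thm}

The sequences are infinite objects, so they cannot be written into a linear program. We show that their existence depends only on the support of $A$.

Write $M_\X(a)$ and $M_\Y(a)$ for the transition matrices. For a $Y\times X$ matrix $C$, let $C_{11}$, $C_{12}$ and $C_2$ be its blocks on $Y_1\times X_1$, $Y_1\times X_2$ and $Y_2\times X$, padded with zeros. We use the same subscripts for subsets of $Y\times X$. Write $C\preceq D$ if
\begin{equation}\label{eq:prec}
(CM_\X(a))_{y,x'}\le(M_\Y(a)D)_{y,x'}
\end{equation}
for all triples $(y,a,x')$ with $y\in Y_1$. This relation is preserved by nonnegative linear combinations, by decreasing $C$, and by increasing $D$. Conditions \eqref{eq:UH1} and~\eqref{eq:UH2} read $A^\alpha_{11}\preceq A^\alpha$ and $A^{\alpha+1}_{12}\preceq A^\alpha$. Every forward simulation satisfies $A_{11}\preceq A$ and $A_{12}\preceq A$.

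A set $U\subseteq Y\times X$ \emph{covers} the triple $(y,a,x')$ if $M_\Y(a)_{y,y'}>0$ and $(y',x')\in U$ for some $y'$. Given $S\subseteq Y\times X$ and $V\subseteq S_{12}$, we define two sets.
\begin{itemize}
\item Consider the cone of nonnegative matrices $C$, supported in $S_{11}$, that satisfy~\eqref{eq:prec} with $D=C$ at every triple not covered by $V\cup S_2$. Let $T(V)$ be the union of their supports. It is the support of a single matrix in the cone.
\item Let $\Phi(V)$ consist of the pairs $(y,x)\in S_{12}$ such that $T(V)\cup V\cup S_2$ covers $(y,a,x')$ whenever $M_\X(a)_{x,x'}>0$.
\end{itemize}
Both sets are monotone in $V$ and in $S$, and can be computed by linear programming. Put $V_0=\emptyset$ and $V_{n+1}=\Phi(V_n)$. The limit $V(S)$ is reached within $|X||Y|$ steps, and it is monotone in $S$.

\begin{prop}\label{prop:support}
A forward simulation $A$ with support $S$ is a UH-simulation if and only if $V(S)=S_{12}$. In that case $\overline\alpha=\omega$ suffices.
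\end{prop}

\begin{proof}
$(\Rightarrow)$ Put $V=V(S)$. We show $\supp A^\alpha_{12}\subseteq V$ by induction on $\alpha$. The base and limit cases are immediate. Assume the claim for $\alpha$. At a triple not covered by $V\cup S_2$, only the block $A^\alpha_{11}$ contributes to $M_\Y(a)A^\alpha$. So $A^\alpha_{11}$ lies in the cone, and $\supp A^\alpha\subseteq T(V)\cup V\cup S_2$. Now $A^{\alpha+1}_{12}\preceq A^\alpha$ gives $\supp A^{\alpha+1}_{12}\subseteq\Phi(V)=V$. Taking $\alpha=\overline\alpha$ gives $S_{12}=V$.

$(\Leftarrow)$ Choose $N$ with $V_N=V_{N+1}=S_{12}$, and put $\theta=1/(N+2)$. We construct nonnegative matrices $D^0,\dots,D^{N+1}\le\theta A$ with $\supp D^n=T(V_n)\cup V_n$ and
\[
D^n_{12}\preceq D^{n-1}+\theta A_2\quad(n\ge1),\qquad D^n_{11}\preceq D^n+\theta A_2 .
\]
Proceed in order of increasing $n$. First let $D^n_{12}$ be a small positive multiple of the indicator of $V_n$. The first relation holds because, by the definition of $\Phi$, its right side is positive wherever its left side is.

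Next let $D^n_{11}$ be a small positive multiple of a cone element with support $T(V_n)$. At uncovered triples, the second relation holds for every multiple. At covered triples, $D^n_{12}+\theta A_2$ contributes a fixed positive amount to the right side, so a small multiple works.

For $n\le N+1$ put $C^n=A_2+D^0+\dots+D^n$. These matrices increase, are bounded by $A$, and have $C^0_{12}=0$. Summing the relations above uses at most $N+2$ copies of $\theta A_2$. Hence
\[
C^n_{11}\preceq C^n,\qquad C^{n+1}_{12}\preceq C^n\qquad(n\le N).
\]
Since $D^{N+1}_{12}$ has support $S_{12}$, there is $\varepsilon\in(0,1)$ with $C^{N+1}_{12}\ge C^N_{12}+\varepsilon A_{12}$.

Define $A^n=C^n$ for $n\le N$. For $n\ge N$ define
\[
A^n=tC^N+(1-t)A,\qquad\text{where }t=(1-\varepsilon)^{n-N},
\]
and let $A^\omega=A$. The sequence increases to $A$ and agrees with $A$ on the rows in $Y_2$. For $n\ge N$, convexity gives $A^n_{11}\preceq A^n$, and also
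\[
A^{n+1}_{12}=A^n_{12}+\varepsilon t\,(A-C^N)_{12}
\le tC^{N+1}_{12}+(1-t)A_{12}\preceq tC^N+(1-t)A=A^n .
\]
So $A$ is a UH-simulation.
\end{proof}

\begin{proof}[Proof (Theorem~\ref{thm:UHptime})]
Start with $U=Y\times X$ and repeat the following steps.
\begin{enumerate}
\item If no forward simulation is supported in $U$, reject. Otherwise compute the union $S$ of the supports of all such forward simulations.
\item If $V(S)=S_{12}$, accept. Otherwise replace $U$ by $S\setminus(S_{12}\setminus V(S))$.
\end{enumerate}
Step~(1) needs one linear program per entry. Each unsuccessful round shrinks $U$, so the running time is polynomial.

By convexity, some forward simulation has support exactly $S$. Acceptance is therefore correct by Proposition~\ref{prop:support}. For rejection, we check that $U$ always contains the support $S'$ of every UH-simulation. If $S'\subseteq U$, then $S'\subseteq S$ and $S'_{12}=V(S')\subseteq V(S)$. So step~(2) removes no element of $S'$.

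In the instances used for Theorem~\ref{thm:complexity} we have $Y_1=\emptyset$, so every forward simulation is a UH-simulation. This gives P-hardness.
\end{proof}

\section{Conclusions and Future Work}

Fair simulation as in Definition~\ref{def:fair} is sound for all countable probabilistic parity tree automata. It includes every forward simulation that witnesses language inclusion state by state, and on finite word automata it can be found by linear programming. The restrictions to words and to a finite simulating automaton are both necessary for UH-simulation, and neither is needed for the present notion.

\subsection{Future Work}
We have not treated uncountable state spaces. Countability is used to define the coupling pointwise and to make the approximation sequences stabilize at a countable ordinal. It would also be useful to have a categorical formulation that yields both Definition~\ref{def:fair} and the nondeterministic fair simulation game.

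\end{document}
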